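\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetArgSty{textrm}
\renewcommand{\algorithmcfname}{Mechanism}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{\bf A Short Proof of Distortion 2 for Distributed Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In {\em distributed facility location}, agents on the real line are grouped into districts, every district proposes one point, and the facility is opened at one of the proposals. Filos-Ratsikas, Kanellopoulos, Voudouris and Zhang proved that if each district proposes the average of the middle half of its agents, then the median proposal has at most twice the optimal social cost. Their proof determines the shape of a worst-case instance through six lemmas and then optimizes over the remaining parameters. We give a direct proof that needs neither step. It rests on one observation about a single district: the proposal is both the average of the inner half of the agents and a median of the outer half, and it costs the inner half no more than it costs the outer half. The argument covers districts of all sizes.
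\end{abstract}

\section{Introduction}

When a collective decision is made in two stages, first within districts and then among their representatives, information is lost in between. The {\em distortion} of a mechanism measures the effect of this loss, as the largest possible ratio between the cost of its outcome and the optimal cost.

\citet{FV21} studied this ratio for the problem of placing a facility on the line so as to minimize the total distance to the agents. They proved that the best distortion of a deterministic distributed mechanism is at least $2$ and at most $3$. The main theorem of \citet{FKVZ23} closed the gap: their {\sc Median-of-TruncatedAvg} mechanism has distortion at most $2$.

The mechanism is easy to describe, but its analysis is indirect. It starts from a worst-case instance and repeatedly moves agents, checking each time that the winner and the optimum stay in place. After six lemmas, two districts of a special form remain. Their ratio is then bounded by splitting into cases, eliminating two slack variables, and estimating a rational function. In this paper we derive the theorem from one inequality about a single district.

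\subsection{Setting and results}

Consider a district of $\lambda$ agents, and let $y$ be the average position of its middle half. We show that, for every point $z$,
\begin{quote}
sending all agents of the district first to $y$ and from there to $z$ costs at most twice as much as sending them straight to $z$.
\end{quote}
The outer half of the district pays for the first leg of this trip, and the inner half pays for the second. The theorem follows at once, because the median representative is the best destination when all agents travel via their representatives.

The proof is self-contained. It applies to any instance as given, and has no case distinctions. It also covers district sizes that are unequal or not divisible by $4$; \citet{FKVZ23} mention both extensions without giving the details. Their only other proof by worst-case instances, for the Sum-of-Max objective, reduces in the same way to one identity. Table~\ref{tab:results} gives a summary. The mechanisms and the bounds are theirs, and our contribution is the analysis. We do not revisit their remaining results, which already have direct proofs.

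\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
 & Distortion & Original proof & This paper \\ \hline
Social cost & $2$ & Lemmas 3.1--3.6, Theorem 3.7 & Lemma~\ref{lem:district}, Theorem~\ref{thm:main} \\
Sum-of-Max & $1$ & Lemmas 5.1--5.2, Theorem 5.3 & Theorem~\ref{thm:som} \\ \hline
\end{tabular}
\caption{The results of \citet{FKVZ23} that are reproved here.}
\label{tab:results}
\end{table}

\subsection{Related work}

Distortion goes back to \citet{PR06}. It was brought to district-based elections by \citet{FMV20}, and to their metric version by \citet{AFV22}. The work closest to ours is that of \citet{FKVZ23}, which also has a journal version \citep{FKVZ24}; our comparisons and statement numbers refer to the arXiv version only. We are not aware of an earlier proof of their theorem that avoids worst-case instances.

Routing points through local centers and applying the triangle inequality is a standard technique, used for example in divide-and-conquer clustering \citep{GMMMO03}. With the district medians as centers, it gives the known factor of $3$ for the median of medians \citep{DFP10,PT13,FV21}. What we add is Lemma~\ref{lem:district}, which lets this technique reach the factor of $2$.

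The middle half also appears in the work of \citet{BFT16} on strategic mediators. They replace every agent by the median of her group and pick a random point from the middle half of the resulting list. This is a $2$-approximation, and so is the expectation of the random point. Their rule takes the median and the truncated average in the opposite order, and the expectation need not be a representative, so it is not a mechanism of the kind considered here. Finally, replicating agents is a common way of handling awkward group sizes; \citet{DKV26} use it in a distributed model with several facilities.

\section{Preliminaries}

An instance consists of a set $N$ of agents, a position $x_i \in \mathbb{R}$ for each $i \in N$, and a set $D$ of $k \geq 1$ districts whose agent sets $N_d$ partition $N$. Unless we say otherwise, all districts have the same size $\lambda$. We write $\delta(x,z) = |x-z|$. A {\em distributed mechanism} computes a {\em representative} $y_d \in \mathbb{R}$ for each district $d$ from the positions in $N_d$ alone, and then uses the representatives to select one of them as the {\em winner} $w$.

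\subsection{Social cost and distortion}

For a set $A$ of agents and a point $z$, let
\[
\cost_A(z) = \sum_{i \in A} \delta(x_i,z).
\]
We abbreviate $\cost_{N_d}$ to $\cost_d$. The {\em social cost} of $z$ is $\cost(z) = \sum_{d \in D} \cost_d(z)$. A mechanism has {\em distortion} at most $\rho$ if $\cost(w) \leq \rho \cdot \cost(z)$ for every instance and every $z \in \mathbb{R}$. The definition for other objectives is analogous.

\subsection{Useful observations}

We use three textbook facts about medians and averages, whose proofs we recall. Let $a_1, \dots, a_m$ be real numbers with average $\mu$. For even $m$, every point of the closed interval between the two middle values counts as a median.

\begin{itemize}
\item[(F1)] {\em Every median minimizes $\sum_j \delta(a_j,z)$ over $z \in \mathbb{R}$.}

Pair the $j$-th smallest number with the $j$-th largest, for every $j$. The total distance to a pair is minimized by any point between its members, and a median is such a point for all pairs.

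\item[(F2)] {\em For every $z$, we have $m \, \delta(\mu,z) \leq \sum_j \delta(a_j,z)$.}

This is the triangle inequality applied to $m(\mu - z) = \sum_j (a_j - z)$.

\item[(F3)] {\em If all the numbers lie in $[\ell,r]$, then $\sum_j \delta(a_j,\mu) \leq m(r-\ell)/2$.}

This follows from the usual proof of the variance bound of \citet{Pop35}. For $c = (\ell+r)/2$ we have $\sum_j (a_j-c)^2 = \sum_j (a_j-\mu)^2 + m(\mu-c)^2$, so by Cauchy--Schwarz,
\[
\Big( \sum_j \delta(a_j,\mu) \Big)^2 \leq m \sum_j (a_j-\mu)^2 \leq m \sum_j (a_j-c)^2 \leq m^2 \Big( \frac{r-\ell}{2} \Big)^2 .
\]
\end{itemize}

\section{Social cost} \label{sec:social-cost}

Mechanism~\ref{mech:main} is the {\sc Median-of-TruncatedAvg} mechanism of \citet{FKVZ23}. As in their paper, it is stated for $\lambda$ divisible by $4$; we remove this restriction at the end of the section. Agents with equal positions may be ordered arbitrarily, and if there are two median representatives then either may be returned.

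\begin{algorithm}[ht]
\caption{\sc Median-of-TruncatedAvg}
\label{mech:main}
\For{each district $d \in D$}
{
    $S_d := N_d$ without its $\lambda/4$ leftmost and its $\lambda/4$ rightmost agents\;
    $y_d :=$ the average position of the agents in $S_d$\;
}
\Return a representative $w$ that is a median of $(y_d)_{d \in D}$\;
\end{algorithm}

We first show that a detour through the representative at most doubles the cost of a district.

\begin{lemma} \label{lem:district}
For every district $d$ and every $z \in \mathbb{R}$,
\[
\cost_d(y_d) + \lambda \, \delta(y_d,z) \leq 2 \, \cost_d(z).
\]
\end{lemma}

\begin{proof}
Write $y = y_d$, and let $S = S_d$ and $T = N_d \setminus S$ be the inner and the outer half of the district. Let $[\ell,r]$ be the smallest interval containing the positions in $S$. Then $y \in [\ell,r]$, and $T$ consists of $\lambda/4$ agents at or to the left of $\ell$ and $\lambda/4$ agents at or to the right of $r$. Hence $y$ is a median of $T$, and (F3) gives
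\[
\cost_S(y) \leq \frac{\lambda}{4}(r-\ell) = \frac{\lambda}{4}(y-\ell) + \frac{\lambda}{4}(r-y) \leq \cost_T(y).
\]
Thus $\cost_d(y) \leq 2 \, \cost_T(y)$. Applying (F1) to $T$ and (F2) to $S$, we obtain
\[
\cost_d(y) + \lambda \, \delta(y,z)
\leq 2 \, \cost_T(y) + 2 |S| \, \delta(y,z)
\leq 2 \, \cost_T(z) + 2 \, \cost_S(z)
= 2 \, \cost_d(z). \qedhere
\]
\end{proof}

The main theorem follows by summing over the districts.

\begin{theorem} \label{thm:main}
For the social cost, {\sc Median-of-TruncatedAvg} has distortion at most $2$.
\end{theorem}

\begin{proof}
Let $z \in \mathbb{R}$. We use in turn the triangle inequality, (F1) for the representatives, and Lemma~\ref{lem:district}:
\[
\cost(w)
\leq \sum_{d \in D} \big( \cost_d(y_d) + \lambda \, \delta(y_d,w) \big)
\leq \sum_{d \in D} \big( \cost_d(y_d) + \lambda \, \delta(y_d,z) \big)
\leq 2 \, \cost(z). \qedhere
\]
\end{proof}

This matches the lower bound of \citet{FV21}. For an instance with equality, take two districts with positions $(0,0,1,1)$ and $(1,1,1,1)$. The leftmost median representative is $1/2$, and $\cost(1/2) = 4$ while $\cost(1) = 2$.

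\paragraph{Districts of arbitrary sizes.}
Now let each district $d$ have any size $\lambda_d \geq 1$. We define $y_d$ by listing every position of the district four times and averaging the middle half of this list. When $\lambda_d$ is divisible by $4$, this is the same point as before. For unequal sizes, the objective adopted by \citet{AFV22} and \citet{FKVZ23} is the {\em Average-of-Average} cost $\frac{1}{k} \sum_{d \in D} \cost_d(z)/\lambda_d$. For equal sizes, it is proportional to the social cost.

\begin{theorem} \label{thm:general}
For the Average-of-Average cost and arbitrary district sizes, {\sc Median-of-TruncatedAvg} has distortion at most $2$. In particular, Theorem~\ref{thm:main} holds for every $\lambda \geq 1$.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:district} to the fourfold list of district $d$ and dividing by $4\lambda_d$ gives $\cost_d(y_d)/\lambda_d + \delta(y_d,z) \leq 2\,\cost_d(z)/\lambda_d$ for every $z$. So, by the same three steps as above,
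\[
\sum_{d \in D} \frac{\cost_d(w)}{\lambda_d}
\leq \sum_{d \in D} \Big( \frac{\cost_d(y_d)}{\lambda_d} + \delta(y_d,w) \Big)
\leq \sum_{d \in D} \Big( \frac{\cost_d(y_d)}{\lambda_d} + \delta(y_d,z) \Big)
\leq 2 \sum_{d \in D} \frac{\cost_d(z)}{\lambda_d}. \qedhere
\]
\end{proof}

\section{Sum-of-Max} \label{sec:sum-of-max}

In Section~\ref{sec:social-cost} we replaced the cost of each district by a constant plus a multiple of the distance to its representative, and lost a factor of $2$. For the {\em Sum-of-Max} cost $\sum_{d \in D} \max_{i \in N_d} \delta(x_i,z)$, such a replacement loses nothing. Let $\ell_d$ and $r_d$ be the leftmost and rightmost positions in district $d$. The {\sc Median-of-Midpoints} mechanism of \citet{FKVZ23} sets $y_d = (\ell_d + r_d)/2$ and returns a median representative.

\begin{theorem} \label{thm:som}
{\sc Median-of-Midpoints} always returns a point of minimum Sum-of-Max cost.
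\end{theorem}

\begin{proof}
For every district $d$ and every $z \in \mathbb{R}$,
\[
\max_{i \in N_d} \delta(x_i,z) = \max\{z - \ell_d, \, r_d - z\} = \frac{r_d - \ell_d}{2} + \delta(y_d,z).
\]
The objective is therefore a constant plus $\sum_{d \in D} \delta(y_d,z)$, which the winner minimizes by (F1).
\end{proof}

\section{Open problems}

The inequality of Lemma~\ref{lem:district} makes sense in any metric space. If $y_d$ minimizes $\cost_d$, it holds with $3$ in place of $2$, since $\lambda \, \delta(y_d,z) \leq \cost_d(y_d) + \cost_d(z)$. What is the smallest constant that a well-chosen representative can guarantee in the Euclidean plane, or in higher dimensions? Tight distortion bounds in such spaces would also require a new treatment of the second stage, because the point with the least total distance to the representatives need not be one of them.

\end{document}
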